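# Inference for Fréchet Mean Sets without Empirical-Process Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give confidence sets that contain all Fréchet means with uniform asymptotic probability at least $1-\alpha$ in an arbitrary Polish space. The only assumption is a bound on a moment of order greater than two. No Donsker, entropy or uniqueness condition is used. On every compact Riemannian manifold, coverage is uniform over all laws and asymptotically exact at every law other than a point mass. In Donsker models with unique means, exactness holds whenever some comparison binds. Without uniqueness the corresponding statement is false: on a cardioid, uniform validity forces overcoverage on every refinement of pairwise risk inversion.

**Keywords:** Fréchet mean; metric space; multiplier bootstrap; Riemannian manifold; sample splitting; uniform coverage.

## 1. Introduction

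A law on a metric space may have many Fréchet means. Miyazaki (2026) obtained confidence sets containing all of them by inverting studentized comparisons of risks. The main result of that paper, its Theorem 3.2, has two hypotheses. Coverage requires the normalized loss contrasts to be uniformly Donsker. Exactness also requires a condition on secants between near-minimizers. Both are verified there for every non-point-mass law on the circle. Neither can simply be deleted: those sets can have coverage zero in a Hilbert space, and they can be strictly conservative on an open book (Section C).

Other methods for general spaces give different guarantees. Takatsu and Kuchibhotla (2025) avoid complexity assumptions but cover one minimizer at a time. Kim and Ramdas (2025) treat finitely many candidates. Kurisu et al. (2026) obtain exact coverage of a unique minimizer from a working subsample of size $o(n)$. The relaxed sets of Blanchard and Jaffe (2025) contain all means with probability tending to one under an entropy condition. For bounded losses, the resampling bounds of Koltchinskii (2006) and Maillard and Saumard (2026) need no entropy condition, but are not calibrated to be exact.

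We remove the Donsker hypothesis from the coverage theorem. The multiplier process is used to check its own accuracy, and its modulus of continuity is added to the critical value. When the check fails, we fall back on a sample-split set that is consistent at every law. Under Miyazaki's hypotheses the correction vanishes, and the coverage and exactness conclusions of that paper are retained.

We then study exactness. The secant condition is unnecessary when the mean is known to be unique, and can be weakened in general. The result for the circle extends to all compact Riemannian manifolds, with no assumption on the density, the cut locus, the Hessian or the shape of the mean set. Finally, we show that exactness at every law is unattainable in general spaces.

Several ingredients are borrowed. Pairwise inversion and the binding class come from Miyazaki (2026), moment selection from Andrews and Soares (2010), and step-down calibration from Romano and Shaikh (2010). Variance floors appear in Andrews and Shi (2013) and Armstrong (2014), and additive corrections to resampled quantiles in Arlot et al. (2010). Unlike Chernozhukov et al. (2016) and Giessing (2023), we seek only a one-sided bound on the supremum and do not approximate its law. Nakabayashi (2026) used semiconcavity to construct brackets near a unique mean with a $C^{1,\alpha}$ risk. Our manifold argument is related, but needs neither assumption.

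## 2. Risk inversion and corrected calibration

### 2.1 Pairwise inequalities with a variance floor

Let $Y_1,\dots,Y_n$ be independent with law $P$ on a Polish space $(\mathcal Q,d)$, with empirical law $P_n$. Fix $0<\alpha<1/2$. For a law $R$ with finite second moment, put
$$F_R(q)=\int d^2(y,q)\,dR(y),\qquad F_R^\star=\inf_qF_R(q),\qquad M_R(\delta)=\{q:F_R(q)\le F_R^\star+\delta\}.$$
Throughout, $P$ has a finite second moment and $M_P=M_P(0)$ is nonempty.

Let $f_{q,r}=d^2(\cdot,q)-d^2(\cdot,r)$, and let $\sigma_R(q,r)$ be its standard deviation under $R$. Choose deterministic sequences with
$$L_n\to\infty,\qquad L_n=n^{o(1)},\qquad 0\le\kappa_n\le\bar\kappa,\qquad 0\le\rho_n\le n^{-1}.$$
Define
$$s_R(q,r)=\max\{\sigma_R(q,r),\ \kappa_nd(q,r),\ \rho_n\},\qquad s=s_P,\qquad \hat s=s_{P_n},$$
$$\mathcal C_n(c)=\{q:\ n^{1/2}P_nf_{q,r}\le c\,\hat s(q,r)\text{ for all }r\},\qquad \mathcal C_n(\infty)=\mathcal Q .$$
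The *zero floor*, $\kappa_n=\rho_n=0$, gives Miyazaki's inversion.

### 2.2 Screening by sample splitting

Let $P'$ and $P''$ be the empirical laws of the first $n_1=\lfloor n/2\rfloor$ and the last $n_2=n-n_1$ observations. From the first half choose $\hat r$ with $F_{P'}(\hat r)\le F_{P'}^\star+1/n$. Put
$$A_n=\{q:\ n_2^{1/2}P''f_{q,\hat r}\le L_ns_{P''}(q,\hat r)\},\qquad D_n=\Big\{q:\ F_{P'}(q)\le\sup_{A_n}F_{P'}\Big\}.$$
The set $A_n$ is of the type studied by Takatsu and Kuchibhotla (2025), and covers each mean separately. Enlarging it to a sublevel set of $F_{P'}$ gives simultaneous coverage at the same level.

**Proposition 2.1 (Screening).** The following hold for every $P$.

(i) If $\kappa_n>0$ and $n\ge2$, then $\mathbb P_P(M_P\subseteq D_n)\ge1-4F_P^\star/(\kappa_nL_n)^2$.

(ii) $\sup_{q\in D_n}F_P(q)\to F_P^\star$ in probability.

(iii) Suppose that $\mathcal E(q):=F_P(q)-F_P^\star\ge a\,d^2(q,m)$ for all $q$, with $a>0$. Then
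$$\sup_{q\in D_n}d^2(q,m)=O_p(\Delta_n+L_n^2/n),\qquad \Delta_n=\max_{R\in\{P',P''\}}\sup_q\{|(R-P)f_{q,m}|-\tfrac14\mathcal E(q)\}.$$

The offset process $\Delta_n$ is the usual bound on the excess risk of an empirical mean. Thus $D_n$ inherits rates proved through that bound, up to the term $L_n^2/n$.

### 2.3 Corrected critical values

Take standard normals $\xi_i$, independent of each other and of the data, and put
$$\mathbb G_n^\#f=n^{-1/2}\sum_i\xi_i\{f(Y_i)-P_nf\}.$$
For pairs with $\hat s(q,r)>0$, let
$$T_n(q,r)=\frac{n^{1/2}P_nf_{q,r}}{\hat s(q,r)},\qquad T_n^\#(q,r)=\frac{\mathbb G_n^\#f_{q,r}}{\hat s(q,r)}.$$
Only such pairs enter the next definitions, and empty suprema are zero. A subscript $\xi$ denotes conditioning on the data. For $A\subseteq\mathcal Q$, set
$$\begin{aligned}
B_n(A)&=\{(q,r):q\in A,\ T_n(q,r)\ge-20L_n\},\\
w_n(A)&=\mathbb E_\xi\sup_{q\in A,\ r\in\mathcal Q}|T_n^\#(q,r)|,\\
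\omega_n(A)&=\mathbb E_\xi\sup\big\{|T_n^\#(b)-T_n^\#(b')|:\ b,b'\in B_n(A),\ \mathrm{sd}_\xi\big(T_n^\#(b)-T_n^\#(b')\big)\le L_n^{-2}\big\}.
\end{aligned}$$
Let $z_n(A)$ be the conditional $(1-\alpha)$-quantile of $(\sup_{B_n(A)}T_n^\#)_+$. The critical value is
$$c_n(A)=\begin{cases}z_n(A)+4\omega_n(A)+L_n^{-1},&w_n(A)\le L_n,\\ \infty,&\text{otherwise.}\end{cases}$$
It increases with $A$. Writing $\Psi(A)=A\cap\mathcal C_n(c_n(A))$, define
$$C_n=\Psi(\Psi(D_n)),\qquad C_n^{\mathrm u}=\{q\in D_n:\ q\in\Psi(\{q\})\}.$$
Then $C_n^{\mathrm u}\subseteq C_n\subseteq D_n$, so Proposition 2.1(ii) and (iii) apply to both sets. The smaller set is intended for models with a unique mean, such as Hadamard spaces.

## 3. Uniform coverage and exactness

For $s(q,r)>0$, define the direction and slack of a comparison by
$$g_{q,r}=\frac{f_{q,r}-Pf_{q,r}}{s(q,r)},\qquad \lambda(q,r)=\frac{F_P(r)-F_P(q)}{s(q,r)}.$$
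Let $\mathcal G_P$ be the class of all directions. Assumption 1 of Miyazaki (2026) is the following.

**(D)** With the zero floor, the classes $\mathcal G_P$ are nonempty, are Donsker and pre-Gaussian uniformly over $P\in\mathcal P$, and have uniformly square-integrable envelopes.

### 3.1 Coverage in arbitrary spaces

**Theorem 3.1 (Uniform coverage).** Let $\mathcal P$ satisfy any one of these conditions.

(a) For some $p>2$, $\sup_{P\in\mathcal P}\inf_o\int d^p(y,o)\,dP(y)<\infty$, and $1/\kappa_n=n^{o(1)}$.

(b) For some $p>2$, the classes $\{g_{m,r}:m\in M_P\}$ have envelopes $H_{n,P}\ge1$ with $\sup_{P\in\mathcal P}\|H_{n,P}\|_{P,p}=n^{o(1)}$. The floor is arbitrary and may be zero.

(c) The floor is zero and (D) holds.

Then
$$\liminf_{n\to\infty}\ \inf_{P\in\mathcal P}\ \mathbb P_P(M_P\subseteq C_n)\ge1-\alpha .$$
The same holds for $C_n^{\mathrm u}$ over the laws in $\mathcal P$ with a unique mean. Under (a) or (b), the space $\mathcal Q$ may vary with $P$.

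The procedure uses neither $p$ nor the moment bound. In a bounded space, the class of all laws with $M_P\neq\varnothing$ satisfies the moment condition in (a).

### 3.2 Exactness without the secant condition

In this subsection $\kappa_n=\kappa\ge0$ is constant and $\rho_n=0$. Let
$$N_P(\eta)=\{q:F_P(q)-F_P(r)\le\eta\,s(q,r)\text{ for all }r\}.$$
With closures in $L^2(P)$, define
$$\mathcal G_P^0=\bigcap_{\eta>0}\overline{\{g_{m,r}:m\in M_P,\ \lambda(m,r)\le\eta\}},\qquad
\mathcal G_P^+=\bigcap_{\eta>0}\overline{\{g_{q,r}:q\in N_P(\eta),\ \lambda(q,r)\le\eta\}}.$$
For $\kappa=0$, $\mathcal G_P^0$ is Miyazaki's binding class. The *secant condition* on a class $\mathcal P_s$ requires $\mathcal G_P^0\ne\varnothing$ and
$$\lim_{u\downarrow0}\ \sup_{P\in\mathcal P_s}\ \sup_{q,r\in M_P(uF_P^\star)}\operatorname{dist}_{L^2(P)}(g_{q,r},\mathcal G_P^0)=0 .$$

**Theorem 3.2 (No loss under Donsker regularity).** Use the zero floor and assume (D). Let $c_n^{\mathrm L}$ be Miyazaki's localized cutoff, with selection threshold $\tau_n\ge20L_n$. Then $C_n\subseteq\mathcal C_n(c_n^{\mathrm L}+o_p(1))$, uniformly over $\mathcal P$. On every subclass satisfying the secant condition, $\mathbb P_P(M_P\subseteq C_n)\to1-\alpha$ uniformly.

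**Theorem 3.3 (Pointwise exactness).** Fix $P$ such that $\mathcal G_P$ is Donsker with a square-integrable envelope and $\mathcal G_P^0$ contains a nonzero function. If $\kappa>0$, assume also a finite moment of some order $p>2$.

(i) If $M_P$ is a singleton, then $\mathbb P_P(M_P\subseteq C_n^{\mathrm u})\to1-\alpha$.

(ii) If $\mathcal G_P^+=\mathcal G_P^0$, then $\mathbb P_P(M_P\subseteq C_n)\to1-\alpha$.

For $\kappa=0$, the hypothesis of (ii) is strictly weaker than the secant condition. For $\kappa>0$, part (ii) applies to every non-point-mass law with a $p$th moment on a separable Hilbert space. The Donsker hypothesis is also automatic on open books and phylogenetic tree spaces when $\kappa>0$. Section C verifies these statements.

Part (i) applies at the boundary law of the tripod in Miyazaki (2026, Proposition E.2). There, no cutoff common to all candidates can be uniformly valid and converge to the oracle value. The cutoff in $C_n^{\mathrm u}$ depends on the candidate, which avoids that obstruction.

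### 3.3 Compact Riemannian manifolds

Let $\mathcal Q$ be a compact connected smooth Riemannian manifold without boundary, of dimension $k\ge1$, with geodesic distance. Let $\log_xy$ be the initial velocity of a minimizing geodesic from $x$ to $y$, chosen Borel in $y$. For $q\ne r$ and unit vectors $v\in T_x\mathcal Q$, put
$$u_{q,r}=f_{q,r}/d(q,r),\qquad \psi_{x,v}(y)=2\langle\log_xy,v\rangle,$$
$$\mathcal U(A)=\{u_{x,x'}:x,x'\in A,\ x\ne x'\}\cup\{\psi_{x,v}:x\in A,\ |v|=1\}.$$
Write $\mathbb G_P$ for the $P$-Brownian bridge.

**Theorem 3.4 (All laws on a compact manifold).** Take $L_n=\log n$, $\rho_n=n^{-2}$, and $\kappa_n\to\kappa\ge0$ with $1/\kappa_n=n^{o(1)}$.

(i) $\liminf_n\inf_P\mathbb P_P(M_P\subseteq C_n)\ge1-\alpha$, where the infimum is over all Borel laws on $\mathcal Q$.

(ii) Let $P$ be any law other than a point mass. If $\kappa=0$, assume also that $\inf_{u\in\mathcal U(M_P)}\|u\|_{P,2}>0$. Then
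$$\mathbb P_P(M_P\subseteq C_n)\to1-\alpha,\qquad C_n\subseteq\mathcal C_n(c^*+o_p(1)),$$
where $c^*$ is the $(1-\alpha)$-quantile of $\sup_{u\in\mathcal U(M_P)}\mathbb G_Pu/\max(\|u\|_{P,2},\kappa)$.

(iii) If, in addition, $F_P(q)-F_P^\star\ge a\,d(q,M_P)^\beta$ for all $q$, with $a>0$ and $\beta\ge2$, then
$$\sup_{q\in C_n}d(q,M_P)=O_p\big(n^{-1/\{2(\beta-1)\}}\big).$$

Thus any fixed $\kappa>0$ gives a single procedure that is uniformly valid and exact at every non-point-mass law. If $\kappa=0$, $M_P=\{m\}$ and $\operatorname{Cov}(\log_mY)$ is nonsingular, then $c^*$ is the Wald value $(\chi^2_{k,1-\alpha})^{1/2}$.

## 4. Limits of exactness

One might hope to delete the condition $\mathcal G_P^+=\mathcal G_P^0$ from Theorem 3.3(ii) by changing the calibration. This cannot be done, even with cutoffs that depend on the candidate.

Put $v_\theta=(\cos\theta,\sin\theta)$ and $x_\theta=2(1-\cos\theta)v_\theta$. Let $\mathcal Q=\{x_\theta:\theta\in\mathbb R\}$ be the cardioid with the Euclidean metric, and let $o=x_0$ be its cusp. Give $P_0$ mass $1/9$ at $x_\pi$ and mass $4/9$ at each of $x_{\pm\pi/3}$. Its Euclidean mean is zero and its covariance is $\Sigma=\operatorname{diag}(2,2/3)$. For $|\mu|\le1/10$, define
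$$dP_\mu(y)=(1+\mu^{\mathrm T}\Sigma^{-1}y)\,dP_0(y).$$
The three masses are bounded below, so this family satisfies (D). Also $M_{P_0}=\{o\}$ and $\mathcal G_{P_0}^0=\{y\mapsto y_1/\sqrt2\}$.

**Theorem 4.1 (Forced overcoverage).** Use the zero floor. Let $\tilde C_n$ be any confidence sets satisfying
$$\liminf_n\inf_{|\mu|\le1/10}\mathbb P_{P_\mu}(M_{P_\mu}\subseteq\tilde C_n)\ge1-\alpha,\qquad \mathbb P_{P_0}(\tilde C_n\subseteq\mathcal C_n(K))\to1$$
for some constant $K\ge0$. Then
$$\liminf_n\mathbb P_{P_0}(M_{P_0}\subseteq\tilde C_n)\ge1-\alpha+(\tfrac12-\alpha)^2e^{-(K+1)^2}.$$

Some restriction is therefore necessary for exactness. We do not characterize all laws at which a uniformly valid procedure can be exact.

**Remark 4.2 (The floor and the moment order).** Both features of Theorem 3.1(a) are needed, by the contamination argument of Bahadur and Savage (1956).

On the circle, take $P=(1-n^{-2})\delta_0+n^{-2}\delta_1$. With probability tending to one the sample is constant. The zero-floor inversion with any finite cutoff is then $\{0\}$, and misses the mean.

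On $\mathbb R$, let $P$ be centred with finite variance. The laws $(1-\epsilon/n)P+(\epsilon/n)\delta_{K\sqrt n/\epsilon}$ have bounded second moments and mean $K/\sqrt n$. Their $n$-fold products are within total variation $\epsilon$ of $P^n$. A set valid on every class with bounded second moments must therefore contain $K/\sqrt n$ with $P$-probability at least $1-\alpha-\epsilon-o(1)$, for every $K$. So $p=2$ is incompatible with a root-$n$ radius.

---

# Supplementary Material

## A. Preliminaries

### A.1 Notation and loss geometry

Write $\mathbb G_n=n^{1/2}(P_n-P)$, $\|\cdot\|_{\mathcal F}$ for the supremum norm over $\mathcal F$, and $\operatorname{Var}_n$ for the variance under $P_n$. The constant $C$ may change from line to line. The contrasts depend continuously on their indices, so their suprema reduce to countable ones. For events involving random sets, lower bounds refer to inner probability and upper bounds to outer probability. The inequalities of Sudakov, Sudakov–Fernique and Dudley are used as in Ledoux and Talagrand (1991).

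As in Miyazaki (2026, Lemma A.2), the triangle inequality gives
$$|f_{q,r}(y)+d^2(q,r)|\le2d(q,r)d(y,q),\qquad d(q,r)\le F_R(q)^{1/2}+F_R(r)^{1/2},$$
and hence
$$\sigma_R(q,r)\le2d(q,r)\min\{F_R(q),F_R(r)\}^{1/2}\le2\{F_R(q)+F_R(r)\}.\tag{A.1}$$

If $s(q,r)=0$, the continuous function $f_{q,r}$ is constant on the support of $P$. Almost surely, all such pairs have $P_nf_{q,r}=P''f_{q,r}=Pf_{q,r}$ and $\hat s(q,r)=0$. They never exclude a mean.

For the other pairs, with $g=g_{q,r}$,
$$|\hat s/s-1|\le|\hat s^2/s^2-1|\le|\operatorname{Var}_ng-Pg^2|.\tag{A.2}$$
When also $\hat s>0$,
$$T_n=(s/\hat s)(\mathbb G_ng-n^{1/2}\lambda),\qquad T_n^\#=(s/\hat s)\mathbb G_n^\#g .\tag{A.3}$$

### A.2 Suprema and quantiles

The first lemma averages the ghost-sample argument of Vapnik and Chervonenkis (1971) over all splits. Its error involves only the largest variance, and not the envelope.

**Lemma A.1.** Let $\mathcal F$ be a countable class with an integrable envelope and $\sup_{\mathcal F}\operatorname{Var}_Pf\le\sigma^2$. For $n\ge8$ and $x>0$,
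$$\mathbb P\big(\|\mathbb G_n\|_{\mathcal F}>4\mathbb E_\xi\|\mathbb G_n^\#\|_{\mathcal F}+x\big)\le\sqrt2\,\sigma/x .$$

*Proof.* For an index set $S$ of size $n_1$, let $P_S$ be its empirical law and put
$$R_S=(\|P_S-P\|_{\mathcal F}-\|P_S-P_{S^c}\|_{\mathcal F})_+.$$
Given the observations in $S$, choose $f_j$ with $|(P_S-P)f_j|\to\|P_S-P\|_{\mathcal F}$. Then $R_S\le\liminf_j|(P_{S^c}-P)f_j|$. Fatou's lemma gives $\mathbb ER_S\le\sigma n_2^{-1/2}$.

Now let $S$ index the $n_1$ largest multipliers. This set is uniformly distributed. Pairing the multipliers shows that
$$\nu:=\mathbb E\sum_{i\in S}\xi_i\ge n_1\mathbb E\max(\xi_1,\xi_2)=n_1/\sqrt\pi\ge n/4 .$$
By exchangeability, $\mathbb E(\xi_i\mid S)$ equals $\nu/n_1$ on $S$ and $-\nu/n_2$ off $S$. Therefore
$$\mathbb E_\xi(\mathbb G_n^\#f\mid S)=n^{-1/2}\nu(P_S-P_{S^c})f.$$
Since $P_n=\mathbb E_SP_S$, two applications of Jensen's inequality give
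$$\|\mathbb G_n\|_{\mathcal F}\le n^{1/2}\mathbb E_S\|P_S-P\|_{\mathcal F}\le4\mathbb E_\xi\|\mathbb G_n^\#\|_{\mathcal F}+n^{1/2}\mathbb E_SR_S .$$
Apply Markov's inequality to the last term. ∎

The next lemma uses the smooth maximum of Chernozhukov et al. (2013).

**Lemma A.2.** Let $X_i\in\mathbb R^N$ be i.i.d. and centred, with covariance $\Sigma$, $\Sigma_{jj}\le1$ and $\mathbb E|X_1|_\infty^p\le K^p$, where $K\ge1$ and $2<p\le3$. Let $Z\sim N(0,\Sigma)$ and $Z'\sim N(0,\Sigma')$. For $t\in\mathbb R$ and $0<\epsilon\le1$,
$$\mathbb P\Big(\max_jn^{-1/2}\sum_iX_{ij}\le t+\epsilon\Big)\ge\mathbb P(\max_jZ_j\le t)-C\epsilon^{-3}K^p\log^4(2N)\,n^{1-p/2},$$
$$\mathbb P(\max_jZ_j\le t+\epsilon)\ge\mathbb P(\max_jZ'_j\le t)-C\epsilon^{-2}\log(2N)\max_{j,l}|\Sigma_{jl}-\Sigma'_{jl}| .$$

*Proof.* Put $\beta=2\log(2N)/\epsilon$. Compose $\beta^{-1}\log\sum_je^{\beta x_j}$ with a smooth step that falls from one to zero on $[t+\epsilon/2,t+\epsilon]$. The resulting function $\varphi$ satisfies
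$$1\{\max_jx_j\le t\}\le\varphi(x)\le1\{\max_jx_j\le t+\epsilon\}.$$
The sums of its absolute second and third partial derivatives are at most $C\epsilon^{-2}\log(2N)$ and $C\epsilon^{-3}\log^2(2N)$. Its second-order Taylor remainder at an increment $h$ is thus at most $C\epsilon^{-3}\log^2(2N)|h|_\infty^p$.

Replace the summands by Gaussian ones, one at a time, and use $\mathbb E|Z|_\infty^p\le C\log^2(2N)$. This gives the first bound. Gaussian interpolation and the second-derivative bound give the second. ∎

**Lemma A.3.** Fix $P$. Let $\mathcal G^0$ be a pre-Gaussian class of centred functions, not all zero. Put $G(t)=\mathbb P(\sup_{\mathcal G^0}\mathbb G_P\le t)$, and let $c^0$ be its $(1-\alpha)$-quantile.

(i) We have $c^0>0$, and $G$ is continuous and strictly increasing on $(0,\infty)$.

(ii) Suppose each $g\in\mathcal G^0$ is an $L^2(P)$ limit of directions $g_{m_n,r_n}$ with $m_n\in M_P$ and $n^{1/2}\lambda(m_n,r_n)\to0$. If $\bar c_n\le c^0+o_p(1)$, then $\limsup_n\mathbb P_P(M_P\subseteq\mathcal C_n(\bar c_n))\le1-\alpha$.

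*Proof.* A centred tight Gaussian law charges every ball about zero, so $G>0$ on $(0,\infty)$. Gaussian measures are log-concave, so $\log G$ is concave and hence continuous there. A nonzero coordinate gives $G(0)\le1/2$ and $G<1$. Concavity and $G(\infty)=1$ now imply (i).

For (ii), the law of large numbers and (A.2)–(A.3) give $T_n(m_n,r_n)=\mathbb G_ng+o_p(1)$. For finite $\mathcal K\subseteq\mathcal G^0$ and $\epsilon>0$, the central limit theorem therefore bounds the upper limit by $\mathbb P(\max_{\mathcal K}\mathbb G_P\le c^0+\epsilon)$. Let $\mathcal K$ increase to a dense set, and then let $\epsilon\downarrow0$. ∎

**Lemma A.4.** Under the hypotheses of Theorem 3.3, or uniformly under (D) with the zero floor,

- $\|\mathbb G_n\|_{\mathcal G_P}$, $w_n(\mathcal Q)$ and $c_n(\mathcal Q)$ are $O_p(1)$;
- $\sup|\hat s/s-1|$, $\mathbb E_\xi\sup|T_n^\#(q,r)-\mathbb G_n^\#g_{q,r}|$ and $\omega_n(\mathcal Q)$ are $o_p(1)$.

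*Proof.* The process $\mathbb G_n$ is tight. The conditional law of $\mathbb G_n^\#$ on $\mathcal G_P$ converges in probability to that of $\mathbb G_P$ in bounded-Lipschitz distance. See van der Vaart and Wellner (1996, Theorem 2.9.6) and, for the uniform statement, Miyazaki (2026, Lemma A.3).

As in the latter proof, apply this convergence to $z\mapsto\cos z(g)$ and $z\mapsto\cos[\{z(g)-z(g')\}/2]$. The conditional laws are Gaussian, so $\operatorname{Var}_ng$ and $\operatorname{Var}_n(g-g')$ are uniformly consistent.

The convergence also gives conditional tightness and equicontinuity. The mean of a Gaussian seminorm is at most a universal multiple of its median, so both properties hold in conditional mean. The assertions follow from (A.2), (A.3) and Markov's bound $z_n(\mathcal Q)\le w_n(\mathcal Q)/\alpha$. ∎

## B. Proofs of the main results

### B.1 Screening

*Proof of Proposition 2.1.* Condition on the first half. Choose $m_j\in M_P$ with $F_{P'}(m_j)\uparrow\sup_{M_P}F_{P'}$. The events $\{F_{P'}(m_j)\le\sup_{A_n}F_{P'}\}$ decrease to $\{M_P\subseteq D_n\}$, and the $j$th contains $\{m_j\in A_n\}$. Hence
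$$\mathbb P(M_P\subseteq D_n\mid Y_1,\dots,Y_{n_1})\ge\inf_{m\in M_P}\mathbb P(m\in A_n\mid Y_1,\dots,Y_{n_1}).\tag{B.1}$$
Since $Pf_{m,\hat r}\le0$, Chebyshev's inequality and (A.1) give (i).

For (ii), the Wasserstein distances $W_2(P',P)$ and $W_2(P'',P)$ tend to zero in probability. Moreover,
$$\sup_q|F_R(q)^{1/2}-F_P(q)^{1/2}|\le W_2(R,P).\tag{B.2}$$
Thus $F_P(\hat r)$ and $F_{P''}(\hat r)$ tend to $F_P^\star$. By (A.1), for large $n$ every $q\in A_n$ satisfies
$$P''f_{q,\hat r}\le\eta_nd(q,\hat r)+1/n,\qquad \eta_n=O_p(L_nn^{-1/2}).\tag{B.3}$$
Since $d(q,\hat r)\le F_{P''}(q)^{1/2}+F_{P''}(\hat r)^{1/2}$, it follows that
$$F_{P''}(q)^{1/2}\le F_{P''}(\hat r)^{1/2}+\eta_n+n^{-1/2}.$$
Use (B.2) to pass to $\sup_{A_n}F_{P'}$, and then to $\sup_{D_n}F_P$.

For (iii), both halves satisfy
$$\tfrac34\mathcal E(q)-\Delta_n\le Rf_{q,m}\le\tfrac54\mathcal E(q)+\Delta_n.$$
In particular, $\mathcal E(\hat r)\le\frac43(\Delta_n+1/n)$. Also $\eta_nd(q,m)\le\mathcal E(q)/4+\eta_n^2/a$ for every $q$. Substitution in (B.3) gives $\sup_{A_n}\mathcal E\le C(\Delta_n+\eta_n^2/a+1/n)$. Finally, $\frac34\sup_{D_n}\mathcal E\le\frac54\sup_{A_n}\mathcal E+2\Delta_n$. ∎

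### B.2 Uniform coverage

*Proof of Theorem 3.1.* All bounds in this proof are uniform over $P$. Write $L=L_n$ and $\mathcal G=\{g_{m,r}:m\in M_P\}$.

For any $o$ and $m\in M_P$, we have $d(o,m)\le2F_P(o)^{1/2}$. Section A.1 then gives
$$|g_{m,r}(y)|\le2\kappa_n^{-1}\{d(y,o)+3F_P(o)^{1/2}\}.$$
So (a) implies (b). In (b) we may take $p\le3$.

*Step 1: the screen.* Under (b) or (c), the envelope $H$ satisfies $PH^21\{H>n^{1/4}\}\to0$. Condition on the first half and put $g=g_{m,\hat r}$. By (A.2) for $P''$, the event $m\notin A_n$ implies
$$n_2^{1/2}P''g>L/2\qquad\text{or}\qquad|\operatorname{Var}_{P''}g-Pg^2|>3/4.$$
The first event has probability at most $4/L^2$. The second has vanishing probability, because $\mathbb E(P''g)^2\le1/n_2$ and
$$\mathbb E|P''g^2-Pg^2|\le2PH^21\{H>n^{1/4}\}+n^{1/4}n_2^{-1/2}.$$
By (B.1), $M_P\subseteq D_n$ with probability tending to one. Since $c_n$ is monotone, both assertions of the theorem now follow from
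$$\mathbb P\{M_P\subseteq\mathcal C_n(c_n(M_P))\}\ge1-\alpha-o(1).\tag{B.4}$$

We first prove this under (b). The inclusion is automatic outside the event $E=\{w_n(M_P)\le L\}$.

*Step 2: the check controls all variances.* Let
$$\mathcal F=\{g-g':g,g'\in\mathcal G\cup\{0\}\},\qquad\phi(x)=\min(x^2,n^{1/2}),\qquad K=L\sup_P\|H\|_{P,p}=n^{o(1)}.$$
Functions in $\phi\circ\mathcal F$ have standard deviation at most $2n^{1/4}$. By Markov's inequality and Lemma A.1, there is an event $\Omega$ of probability $1-O(1/L)$ on which $P_nH^p\le K^p$ and
$$\|\mathbb G_n\|_{\mathcal G}\le4\mathbb E_\xi\|\mathbb G_n^\#\|_{\mathcal G}+L,\qquad
\|\mathbb G_n\|_{\phi\circ\mathcal F}\le4\mathbb E_\xi\|\mathbb G_n^\#\|_{\phi\circ\mathcal F}+Ln^{1/4}.$$

Work on $E\cap\Omega$. For pairs anchored in $M_P$, we have $\hat s/s\le(P_nH^2)^{1/2}\le K$. Also $\mathbb G_n^\#g=0$ whenever $\hat s=0$. Hence $\mathbb E_\xi\|\mathbb G_n^\#\|_{\mathcal G}\le KL$, and so $\|P_n\|_{\mathcal F}\le n^{-1/2+o(1)}$.

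The uncentred process $\tilde{\mathbb G}f=n^{-1/2}\sum_i\xi_if(Y_i)$ satisfies $\mathbb E_\xi\|\tilde{\mathbb G}\|_{\mathcal F}\le2KL+2K$. The function $\phi$ is $2n^{1/4}$-Lipschitz and vanishes at zero. The Sudakov–Fernique inequality therefore gives
$$\mathbb E_\xi\|\mathbb G_n^\#\|_{\phi\circ\mathcal F}\le4n^{1/4}\mathbb E_\xi\|\tilde{\mathbb G}\|_{\mathcal F}\le n^{1/4+o(1)}.$$
Thus $\|P_n-P\|_{\phi\circ\mathcal F}\le n^{-1/4+o(1)}$. The truncation error obeys $0\le f^2-\phi(f)\le(2H)^pn^{-(p-2)/4}$.

Put $e_n=n^{-(p-2)/5}$. For large $n$, these bounds give
$$\sup_{f\in\mathcal F}|\operatorname{Var}_nf-Pf^2|\le e_n.\tag{B.5}$$
By (A.2) and (A.3), it follows in turn that
$$\sup_{m\in M_P,\,r}|\hat s/s-1|\le e_n,\qquad\mathbb E_\xi\|\mathbb G_n^\#\|_{\mathcal G}\le2L,\qquad\|\mathbb G_n\|_{\mathcal G}\le9L.\tag{B.6}$$

*Step 3: selection.* Define the deterministic set
$$\mathcal D=\{(m,r):m\in M_P,\ s(m,r)>0,\ n^{1/2}\lambda(m,r)\le9L\}.$$
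By (A.3) and (B.6), $\mathcal D\subseteq B_n(M_P)$, and $T_n(m,r)\le0$ for mean-anchored pairs outside $\mathcal D$. If $\mathcal D$ or $E\cap\Omega$ is empty, (B.4) follows. Assume that both are nonempty.

*Step 4: a deterministic net.* Put $\delta=L^{-2}$. Suppose $N$ directions indexed by $\mathcal D$ are $\delta/2$-separated in $L^2(P)$. Choose any one sample in $E\cap\Omega$. By (B.5), the directions are $\delta/4$-separated in its multiplier metric. Sudakov's minoration and (B.6) give $\delta(\log N)^{1/2}\le CL$.

This conclusion does not depend on the chosen sample. So the directions indexed by $\mathcal D$ have a deterministic $\delta/2$-net $g_{b_1},\dots,g_{b_N}$, with $b_j\in\mathcal D$ and $\log N\le CL^6$.

*Step 5: the remainder.* Let
$$\mathcal F_\delta=\{g_b-g_{b'}:b,b'\in\mathcal D,\ \|g_b-g_{b'}\|_{P,2}\le\delta/2\}.$$
On $E\cap\Omega$ we have $|\mathbb G_n^\#g_b-T_n^\#(b)|\le e_n|T_n^\#(b)|$. For the pairs defining $\mathcal F_\delta$, therefore,
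$$\mathrm{sd}_\xi\big(T_n^\#(b)-T_n^\#(b')\big)\le\delta/2+e_n^{1/2}+2e_n\le\delta.$$
Hence $\mathbb E_\xi\|\mathbb G_n^\#\|_{\mathcal F_\delta}\le\omega_n(M_P)+2Le_n$. Apply Lemma A.1 with $x=\epsilon:=1/(4L)$. Outside a further event of probability $O(1/L)$,
$$\|\mathbb G_n\|_{\mathcal F_\delta}\le4\omega_n(M_P)+8Le_n+\epsilon.\tag{B.7}$$

*Step 6: the maximum over the net.* Let $Z$ be centred Gaussian with covariance $(Pg_{b_j}g_{b_l})_{j,l}$. On $E\cap\Omega$, polarization of (B.5), together with (B.6), shows that the conditional covariance of $(T_n^\#(b_j))_j$ differs from this by at most $Ce_n$ in each entry. Both errors in Lemma A.2 are thus bounded by a deterministic $\gamma_n\to0$.

Let $t_n$ be the $(1-\alpha-\gamma_n)$-quantile of $\max_jZ_j$. Since $b_j\in B_n(M_P)$, the second bound of Lemma A.2 gives $t_n\le z_n(M_P)+\epsilon$ on $E\cap\Omega$. The first bound gives
$$\mathbb P\big(\max_j\mathbb G_ng_{b_j}\le t_n+\epsilon\big)\ge1-\alpha-2\gamma_n .$$
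When this event, $E\cap\Omega$ and (B.7) all hold,
$$\sup_{\mathcal D}T_n\le\sup_{b\in\mathcal D}\mathbb G_ng_b+18Le_n\le z_n(M_P)+4\omega_n(M_P)+3\epsilon+26Le_n\le c_n(M_P).$$
This proves (B.4) under (b).

*Case (c).* By Lemma A.4, the conclusions of Step 3 hold with probability tending to one. Miyazaki (2026, Lemma A.7(ii)) shows the following under (D). For any nonempty deterministic pair sets $\mathcal D$, the variable $(\sup_{\mathcal D}(s/\hat s)\mathbb G_ng)_+$ is at most the conditional $(1-\alpha)$-quantile of $(\sup_{\mathcal D}T_n^\#)_+$ with probability at least $1-\alpha-o(1)$, uniformly in $P$. That quantile is at most $z_n(M_P)$, so (B.4) follows. ∎

### B.3 Exactness under Donsker regularity

*Proof of Theorem 3.2.* The cutoff $c_n^{\mathrm L}$ is the multiplier quantile over pairs with $T_n(q,r)\ge-\tau_n$ and
$$q\in\hat M_n=\{q:F_{P_n}(q)\le(1+b_nn^{-1/2})F_{P_n}^\star\},$$
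where $b_n\to\infty$. By Lemma A.4, $\Psi(D_n)\subseteq\mathcal C_n(c)$ with $c=O_p(1)$. By (A.1), each point of this set satisfies
$$F_{P_n}(q)\le\frac{1+2cn^{-1/2}}{1-2cn^{-1/2}}\,F_{P_n}^\star .$$
With probability tending to one, therefore, $\Psi(D_n)\subseteq\hat M_n$ and
$$c_n(\Psi(D_n))\le c_n^{\mathrm L}+4\omega_n(\mathcal Q)+1/L_n=c_n^{\mathrm L}+o_p(1).$$

Let $T_P^0=\sup_{\mathcal G_P^0}\mathbb G_P$. Under the secant condition, Miyazaki (2026, Theorem 3.2 and Lemma B.1) proves two uniform statements. The cutoff $c_n^{\mathrm L}$ converges to the $(1-\alpha)$-quantile of $T_P^0$, and $\sup_{m\in M_P,r}T_n(m,r)$ converges to $T_P^0$ in Kolmogorov distance. Moreover,
$$\mathbb P(|T_P^0-t|\le\epsilon)\le4\epsilon(1+\mathbb E\|\mathbb G_P\|_{\mathcal G_P})$$
by Chernozhukov et al. (2014, Theorem 2.1). Coverage is thus uniformly at most $1-\alpha+o(1)$. Theorem 3.1(c) gives the reverse bound. ∎

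*Proof of Theorem 3.3.* Theorem 3.1 gives the lower bounds. The class $\mathcal G_P^0$ satisfies the approximation hypothesis of Lemma A.3 by definition. It remains to bound the relevant cutoff by $c^0+o_p(1)$. This cutoff is $c_n(M_P)$ in (i) and $c_n(\Psi(D_n))$ in (ii).

Fix $\eta>0$. By (A.3) and Lemma A.4, with probability tending to one every selected pair has $\lambda\le\eta$, and
$$\Psi(D_n)\subseteq\mathcal C_n(c_n(\mathcal Q))\subseteq N_P(\eta).$$
The selected directions then lie in the set indexed by $\eta$ in the definition of $\mathcal G_P^0$, for (i), or of $\mathcal G_P^+$, for (ii). Call this compact set $\mathcal G(\eta)$.

In both cases $\mathcal G(\eta)\downarrow\mathcal G_P^0$. Path continuity gives $\sup_{\mathcal G(\eta)}\mathbb G_P\downarrow\sup_{\mathcal G_P^0}\mathbb G_P$. Given $\epsilon>0$, Lemma A.3(i) provides $\eta$ with
$$\mathbb P\Big(\sup_{\mathcal G(\eta)}\mathbb G_P<c^0+\epsilon\Big)>1-\alpha.$$
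Conditional weak convergence and Lemma A.4 now bound the cutoff by $c^0+2\epsilon$ with probability tending to one. ∎

### B.4 Compact Riemannian manifolds

Let $D$ be the diameter of $\mathcal Q$. All functions $u_{q,r}$ and $\psi_{x,v}$ are bounded in absolute value by $2D$. The next lemma shows that near-minimality alone limits the effect of the cut locus.

**Lemma B.1.** There are constants $C,t_0>0$, depending only on $\mathcal Q$, such that the following hold for every law $R$ and $0<t\le t_0$.

(i) For $x\in M_R(t^2)$ there is a bounded function $J\ge0$ with $RJ\le Ct$ such that, for all distinct $z,z'\in T_x\mathcal Q$ of norm at most $t$,
$$|u_{\exp_xz,\,\exp_xz'}-\psi_{x,v}|\le J,\qquad v=(z'-z)/|z'-z|.$$

(ii) For nonempty $A\subseteq M_R(t^2)$ there is $\mathcal K\subseteq\mathcal U(A)$ with $|\mathcal K|\le Ct^{-4k}$, together with bounded functions $J_u$, $u\in\mathcal K$, satisfying $RJ_u\le Ct$. Whenever distinct $q,r$ lie within $t^2$ of $A$, we have $|u_{q,r}-u|\le J_u$ for some $u\in\mathcal K$.

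(iii) The class $\{u_{m,r}:m\in M_R,\ r\ne m\}$ has $L^2(R)$ bracketing number at most $(C/\epsilon)^{8k}$ for $0<\epsilon\le1$.

*Proof.* Squared distance is semiconcave uniformly in its base point (Cordero-Erausquin et al., 2001, Section 3). The vector $-2\log_xy$ is a supergradient of $d^2(y,\cdot)$ at $x$ (McCann, 2001, Proposition 6). Hence there is a constant $\Lambda$ such that, on a ball of fixed radius in every $T_x\mathcal Q$, the function
$$e_y(z)=\Lambda|z|^2-d^2(y,\exp_xz)+d^2(y,x)-2\langle\log_xy,z\rangle$$
is convex and nonnegative.

Let $S(y)$ be the sum of $e_y$ over the vertices of the cube $[-2t,2t]^k$. The linear terms cancel in this sum. Since $F_R(x)-F_R(\exp_xz)\le t^2$,
$$RS\le2^k(4k\Lambda+1)t^2 .$$
Convexity gives $0\le e_y\le S(y)$ on the cube. So $e_y$ is $S(y)/t$-Lipschitz on the ball of radius $t$. For $q=\exp_xz$ and $r=\exp_xz'$, it follows that
$$|f_{q,r}(y)-2\langle\log_xy,z'-z\rangle|\le|z'-z|\{2\Lambda t+S(y)/t\}.$$
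Also $d(q,r)=|z'-z|\{1+O(t)\}$ uniformly. Thus (i) holds with $J=Ct+S/t$.

For (ii), take a $t^2$-net in $A$ with at most $Ct^{-2k}$ points. There are net points $x,x'$ within $2t^2$ of $q,r$, respectively.

- If $d(q,r)\ge t/2$, then $x\ne x'$ and $|u_{q,r}-u_{x,x'}|\le32Dt$.
- If $d(q,r)<t/2$, both points lie within $t$ of $x$. Apply (i), and round $v$ to a $t$-net of the unit sphere.

This uses at most $Ct^{-4k}$ functions.

For (iii), argue in the same way with $A=M_R$, taking $x'$ from a $t^2$-net of all of $\mathcal Q$. After truncation at $\pm2D$, the brackets have $L^2(R)$ width at most $Ct^{1/2}$. ∎

*Proof of Theorem 3.4.* Part (i) is a case of Theorem 3.1(a). It also gives the lower bound in (ii). We obtain the upper bound from Lemma A.3.

*Binding directions.* Let $m\in M_P$ and $r_n=\exp_m(v/n)$. Lemma B.1(i) gives $P|u_{m,r_n}-\psi_{m,v}|\le C/n$. Since $Pu_{m,r_n}\le0$, we get $P\psi_{m,v}\le0$. Replacing $v$ by $-v$ shows that $P\psi_{m,v}=0$, and hence $|Pu_{m,r_n}|\le C/n$.

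All elements of $\mathcal U(M_P)$ are therefore centred. Put
$$\mathcal G^0=\{u/\max(\|u\|_{P,2},\kappa):u\in\mathcal U(M_P)\}.$$
By hypothesis the denominators are at least some $s_0>0$. The pairs $(m,r_n)$ and the pairs of distinct means verify the approximation hypothesis of Lemma A.3(ii). Here we use $\rho_n/d(m,r_n)\to0$.

Lemma B.1(iii) gives $\mathcal G^0$ polynomial covering numbers, so it is pre-Gaussian. It contains a nonzero function, because $\sum_jP\psi_{m,v_j}^2=4F_P^\star>0$ for an orthonormal basis $(v_j)$. It remains to prove
$$c_n(\Psi(D_n))\le c^*+o_p(1).\tag{B.8}$$

*The check and the correction.* Let $\hat g_{q,r}=(f_{q,r}-P_nf_{q,r})/\hat s(q,r)$. Since $\hat s\ge n^{-2}$, the map $(q,r)\mapsto\hat g_{q,r}$ is $Cn^2$-Lipschitz into the unit ball of $L^2(P_n)$. Its range has covering numbers
$$N(\epsilon)\le(Cn^2/\epsilon)^{2k}.\tag{B.9}$$
Dudley's inequality gives, for every sample,
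$$w_n(\mathcal Q)\le C(\log n)^{1/2},\qquad\omega_n(\mathcal Q)\le C(\log n)^{-3/2}.$$
For large $n$ the check therefore passes, the correction is negligible, and $c_n(\mathcal Q)\le C(\log n)^{1/2}$. As $\hat s$ is bounded, both endpoints of every pair in $B=B_n(\Psi(D_n))$ belong to $M_{P_n}(n^{-1/3})$. Pairs with $q=r$ have $T_n^\#=0$, and we discard them.

*Approximation by binding directions.* Put $\chi(u)=(u-P_nu)/\max\{(\operatorname{Var}_nu)^{1/2},\kappa_n\}$. For $b\in B$ we have $\hat g_b=\theta_b\chi(u_b)$, with $0<\theta_b\le1$.

Fix a small $t$. Take $\mathcal K$ from Lemma B.1(ii), with $R=P$ and $A=M_P$. Since $F_{P_n}\to F_P$ uniformly, $M_{P_n}(n^{-1/3})$ lies within $t^2$ of $M_P$ with probability tending to one. Apply the law of large numbers to the finitely many functions $u$, $u^2$ and $J_u$, $u\in\mathcal K$.

With probability tending to one, each $u_b$ is then within $Ct^{1/2}$ in $L^2(P_n)$ of some $\pi_b\in\mathcal K$. For small $t$, the denominators of $\chi(u_b)$ and $\chi(\pi_b)$ are at least $s_0/2$. The map $\chi$ is Lipschitz on functions with this property. So, on the same event,
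$$\|\hat g_b-\theta_b\chi(\pi_b)\|_{P_n,2}\le Ct^{1/2}\qquad(b\in B),\tag{B.10}$$
where $C$ does not depend on $t$ or $n$.

*Entropy of the selected class.* Stay on this event. Apply Lemma B.1(ii) again, now with $R=P_n$, $A=M_{P_n}(n^{-1/3})$, and scales between $n^{-1/6}$ and $t_0$. After discretizing $\theta_b$, we find that $\{\hat g_b:b\in B\}$ has covering number at most $(C/\epsilon)^{8k+1}$ for $Cn^{-1/12}\le\epsilon\le1$.

For smaller $\epsilon$ we have $n^2\le(C/\epsilon)^{24}$, so (B.9) gives the bound $(C/\epsilon)^{50k}$. The covering numbers are thus polynomial at all scales, uniformly in $n$. Dudley's inequality, (B.10) and $|\mathcal K|\le Ct^{-4k}$ yield
$$\mathbb E_\xi\sup_{b\in B}\big|\mathbb G_n^\#\{\hat g_b-\theta_b\chi(\pi_b)\}\big|\le C\{t\log(1/t)\}^{1/2}.$$

The conditional covariance of $(\mathbb G_n^\#\chi(u))_{u\in\mathcal K}$ converges to that of $\mathbb G_P$ on a finite subset of $\mathcal G^0$. With $G$ as in Lemma A.3 and $\epsilon>0$, Markov's inequality gives
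$$\mathbb P_\xi\Big(\sup_BT_n^\#\le c^*+2\epsilon\Big)\ge G(c^*+\epsilon)-C\epsilon^{-1}\{t\log(1/t)\}^{1/2}-o_p(1).$$
Since $G(c^*+\epsilon)>1-\alpha$, choosing $t$ small proves (B.8), and hence (ii).

*Radius.* By Lemma B.1(iii) and the bracketing central limit theorem (van der Vaart and Wellner, 1996, Theorem 2.5.6), $\sup_{m\in M_P,\,r\ne m}|\mathbb G_nu_{m,r}|=O_p(1)$. For $q\in C_n$, let $m$ be a nearest mean. By (B.8) and (A.1),
$$a\,d(q,m)^\beta\le Pf_{q,m}\le O_p(n^{-1/2})\max\{d(q,m),n^{-2}\},$$
uniformly in $q$. This proves (iii). ∎

### B.5 The cardioid

*Proof of Theorem 4.1.* The law $P_\mu$ has Euclidean mean $\mu$. With $e_1=(1,0)$,
$$F_{P_\mu}(x_\theta)-F_{P_\mu}(o)=|x_\theta|^2-2\langle\mu,x_\theta\rangle=2|x_\theta|\{1-\langle\mu+e_1,v_\theta\rangle\}.$$
Hence $M_{P_\mu}=\{o\}$ if $|\mu+e_1|<1$, and $M_{P_\mu}=\{o,x_\theta\}$ if $\mu=v_\theta-e_1$. At $P_0$, the slack $\lambda(o,x_\theta)$ is comparable to $|x_\theta|$. This gives the binding class stated in Section 4.

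Let $Z_n=(n/2)^{1/2}\langle\bar Y_n,e_1\rangle$ and $E_n=\{Z_n<-K-1\}$. We bound the coverage probability separately on $E_n^c$ and $E_n$.

First take $\theta_n=n^{-2}$ and $\mu_n=v_{\theta_n}-e_1$. The total variation distance between $P_{\mu_n}^n$ and $P_0^n$ is $O(1/n)$. Uniform validity gives
$$\mathbb P_{P_0}(o\in\tilde C_n,\ x_{\theta_n}\in\tilde C_n)\ge1-\alpha-o(1).$$
Under $P_0$, $T_n(x_{\theta_n},o)=-Z_n+o_p(1)$. Apart from an event of vanishing probability, $E_n$ therefore implies $x_{\theta_n}\notin\mathcal C_n(K)$. Thus
$$\mathbb P_{P_0}(o\in\tilde C_n,\ E_n^c)\ge1-\alpha-o(1).\tag{B.11}$$

Next take $\mu_n'=-(K+1)(2/n)^{1/2}e_1$. The mean set is $\{o\}$, and the central limit theorem gives $\mathbb P_{P_{\mu_n'}}(E_n)\to1/2$. By uniform validity,
$$\mathbb P_{P_{\mu_n'}}(o\in\tilde C_n,\ E_n)\ge\tfrac12-\alpha-o(1).$$
The product likelihood ratio has second moment $\{1+(K+1)^2/n\}^n\le e^{(K+1)^2}$ under $P_0$. The Cauchy–Schwarz inequality gives
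$$\mathbb P_{P_0}(o\in\tilde C_n,\ E_n)\ge(\tfrac12-\alpha)^2e^{-(K+1)^2}-o(1).$$
Add this to (B.11). ∎

## C. Sufficient conditions and examples

### C.1 Comparison with the secant condition

Let $\kappa=0$ and $\gamma=(1+2\eta)/(1-2\eta)$, with $\eta<1/2$. If $q\in N_P(\eta)$ and $\lambda(q,r)\le\eta$, then (A.1) gives $F_P(q)\le\gamma F_P^\star$ and $F_P(r)\le\gamma^2F_P^\star$. The secant condition therefore implies $\mathcal G_P^+=\mathcal G_P^0$.

The converse fails on the open book with three two-dimensional pages. Write its points as $(j,t,x)$, where $j$ is the page and $t\ge0$ is the distance from the spine. Let $Y=(J,1,\varepsilon)$, with $J$ uniform and $\varepsilon$ an independent symmetric sign. Then
$$F_P(j,t,x)=2+2t/3+t^2+x^2 .$$

Take $\eta<1/3$. Comparing a point with its projection onto the spine shows that $N_P(\eta)$ lies in the spine. Comparing it with the mean then gives $|x|\le2\eta$. If such a point has slack at most $\eta$ against $(j,t,x')$, then
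$$(2/3-2\eta)t\le6\eta|x'-x|.$$
Thus $\mathcal G_P^+=\mathcal G_P^0=\{\pm\varepsilon\}$, and $C_n$ is exact.

Miyazaki's selector retains these two directions with probability tending to one. It also retains the comparison of $(1,1/n,0)$ with the mean, whose direction is uncorrelated with $\varepsilon$. Hence $c_n^{\mathrm L}$ exceeds the oracle value by a fixed amount in the limit. The resulting set overcovers, and the secant condition fails.

### C.2 Hilbert spaces

Let $\mathcal Q$ be a separable Hilbert space and let $\kappa>0$. Suppose $P$ has mean $\mu$ and nonzero covariance $\Sigma$. Every direction has the form
$$g_{\mu,\mu+tv}(y)=\frac{2\langle v,y-\mu\rangle}{\max(2\|\Sigma^{1/2}v\|,\kappa)},\qquad\|v\|=1,$$
which does not depend on $t>0$. The corresponding slack is at most $t/\kappa$. Hence $\mathcal G_P^+=\mathcal G_P^0=\overline{\mathcal G_P}$.

The Hilbert-space central limit theorem makes $\mathcal G_P$ Donsker, with envelope $2\|y-\mu\|/\kappa$. So Theorem 3.3(ii) applies under a $p$th moment. Since $c_n(\mathcal Q)=O_p(1)$, comparison with $r=\bar Y_n$ shows that $C_n$ has radius $O_p(n^{-1/2})$.

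With the zero floor, displacements orthogonal to the affine hull of the sample have zero empirical variance. They force $\mathcal C_n(c)$ into that hull for every finite $c$. For a Gaussian law with covariance of infinite rank, the vectors $Y_i-\mu$ are almost surely linearly independent. The hull then misses $\mu$. Both of Miyazaki's sets therefore have coverage zero at every sample size.

### C.3 Open books and tree spaces

Open books and Billera–Holmes–Vogtmann tree spaces are Hadamard spaces, so their means are unique. Put $u_{q,r}=f_{q,r}/d(q,r)$ and fix a point $o$. The quadruple inequality (Sturm, 2003, Proposition 2.4) gives
$$|u_{q,r}(y)-u_{q,r}(o)|\le2d(y,o).$$

Geodesics in these spaces are polygonal paths with a bounded number of segments, so the distance is semialgebraic. The semialgebraic family $\{u_{q,r}-u_{q,r}(o)\}$ is VC-subgraph, and hence Donsker under a second moment. Centring and multiplication by scalars in $[0,1/\kappa]$ preserve this property.

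For $\kappa>0$, Theorem 3.3(i) thus applies to every law with a $p$th moment and a nonzero binding direction.
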